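# Lifting obstructions on homotopy groups: a proof with one lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neeb, Wagemann and Wockel proved that the Čech obstruction to lifting a principal bundle through a central extension, evaluated on homotopy groups, is a composite of homotopy boundary maps. We derive both parts of their theorem, with signs and under weaker hypotheses, from one elementary lemma. On a suitable cover of the sphere, a map defined on a cube gives a Čech cochain with a single nontrivial component. For these cochains the Čech connecting map and the homotopy boundary map are the same operation up to sign: lift, then restrict to one face of the cube.

## 1. The theorem

Principal bundles are locally trivial and carry right actions. An *extension* $A\to E\to B$ of topological groups is required to be a principal $A$-bundle. Spaces and bundles have base points, written $*$, and groups are based at the identity.

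A principal $A$-bundle $E\to B$ has homotopy boundary maps $\partial_m^E\colon\pi_m(B)\to\pi_{m-1}(A)$. For a discrete abelian group $\Gamma$, evaluation on spheres gives
$$\alpha_n\colon \check H^n(X,\Gamma)\to\operatorname{Hom}(\pi_n(X),\Gamma).$$
We write $\underline A$ for the sheaf of continuous $A$-valued functions. The definitions are recalled in Section 2.

**Theorem.** *Let $X$ be a paracompact Hausdorff space, $K$ a topological group, $P\to X$ a principal $K$-bundle, and $Z\to\hat K\to K$ a central extension. Let $\delta_1[P]\in\check H^2(X,\underline Z)$ be the lifting obstruction.*

*(a) Let $\Gamma\to\tilde Z\to Z$ be an extension of abelian topological groups with $\Gamma$ discrete, and let $\iota_2\colon\check H^2(X,\underline Z)\to\check H^3(X,\Gamma)$ be its connecting map. Then*
$$\alpha_3(\iota_2\delta_1[P])=\partial_1^{\tilde Z}\circ\partial_2^{\hat K}\circ\partial_3^P .$$

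*(b) If $Z$ is discrete, then*
$$\alpha_2(\delta_1[P])=-\,\partial_1^{\hat K}\circ\partial_2^P .$$

This contains Theorem 1.1 of Neeb, Wagemann and Wockel [NWW]. They assume in addition that $X$ and $K$ are locally contractible and that $K$ is connected. In (a) they take $Z$ to be a *$K(\Gamma,1)$-group*: a connected, locally contractible abelian group with fundamental group $\Gamma$ whose universal covering group $\tilde Z$ is contractible and divisible. In that case $\partial_1^{\tilde Z}$ is the identification $\pi_1(Z)=\Gamma$, and (a) is their formula
$$\alpha_3(\iota_2\delta_1[P])=\partial_2^{\hat K}\circ\partial_3^P .$$

### Previous work

The study of lifting obstructions goes back to Grothendieck [Gr] and Haefliger [Hae]. The only proof of these formulas that I know in the generality of [NWW] is the original one, in Sections 4–6 of that paper. It pulls back to spheres and then uses the following steps, numbered as in the arXiv version.

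1. It constructs suspension maps in Čech cohomology and proves that they are compatible with evaluation and with abelian connecting maps (Proposition 4.3).
2. It uses the classification of bundles over spheres, and computes the homotopy boundary and the Čech cocycle of a clutched bundle (Section 4.3).
3. It proves that suspension anticommutes with the nonabelian connecting maps (Proposition 4.7).
4. It proves (b) by a further computation on the circle (Proposition 5.1).
5. It deduces a formula for Chern classes on the 2-sphere and suspends again to obtain (a) (Corollary 5.2 and Section 6).

There are two related approaches. For $Z=U(1)$ and a simply connected Lie group $K$, Carey, Crowley and Murray [CCM, Theorem 4.1] show that the obstruction is the transgression of the Chern class of $\hat K\to K$. Their proof is a calculation in relative Čech cohomology on the total space. To obtain that case of (a), one must still compare both the transgression and the Chern class with homotopy boundary maps.

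In the theory of principal $\infty$-bundles [NSS], the obstruction comes from a fibre sequence $\mathbf B\hat K\to\mathbf BK\to\mathbf B^2Z$. This explains the shape of the formulas. To prove them this way, one must construct the sequence, compare it with the Čech construction, pass to homotopy groups and track the signs.

### What is new

The contribution is the proof in Section 3. It keeps from [NWW] the pullback to the boundary of a simplex. It replaces steps 1–5 by one identity between cochains, applied twice for (b) and three times for (a).

The proof uses no suspension, clutching, classifying space, Chern class, transgression or vanishing theorem. The only lifts it needs are those in the definition of the homotopy boundary maps. It also gives the corresponding formula in every degree (Section 4).

## 2. Definitions

This section recalls the standard maps in the statement and fixes their signs.

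### Homotopy boundary maps

Let $I=[0,1]$, and let $I^0$ be a point with empty boundary. For $m\ge1$ put
$$J_m=(\{0\}\times I^{m-1})\cup(I\times\partial I^{m-1}).$$
This is the union of all faces of $I^m$ except $\{1\}\times I^{m-1}$.

Let $E\to B$ be a principal $A$-bundle and let $f\colon(I^m,\partial I^m)\to(B,*)$. Fibre bundles have the homotopy lifting property for CW pairs [Hat, Proposition 4.48]. So $f$ has a lift $F\colon I^m\to E$ with
$$F|_{J_m}=*,\qquad F(1,y)=*\cdot g(y), \tag{1}$$
where the second equation defines a map $g\colon(I^{m-1},\partial I^{m-1})\to(A,1)$. By definition,
$$\partial_m^E[f]=[g].$$
Equivalently, this is the class of $F|_{\partial I^m}$, with the usual boundary orientation (outward normal first). For $m=1$ it is given by the endpoint of the lifted path.

The operations in the homotopy groups of a topological group can be computed pointwise. In particular, the pointwise inverse $g^{-1}$ represents $-[g]$, and for an extension of groups $\partial_1^E$ is a homomorphism too.

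### Čech connecting maps

We use open covers $(U_i)$ with ordered index sets. A $p$-cochain has one continuous component on $U_{i_0}\cap\dots\cap U_{i_p}$ for each $i_0<\dots<i_p$. A $0$-cocycle with values in a space $B$ is the same as a continuous map to $B$.

Call a principal $A$-bundle $E\to B$ *admissible in degree $p$* if it satisfies the condition in the table below. Given a $B$-valued $p$-cocycle $b$, lift it to an $E$-valued cochain $e$, refining the cover if necessary. Define an $A$-valued $(p+1)$-cocycle $de$ as follows.

| Degree | Condition on $A\to E\to B$ | Definition of $de$ |
|---|---|---|
| $p=0$ | none | $e_j=e_i\cdot(de)_{ij}$ |
| $p=1$ | central extension | $(de)_{ijk}=e_{ij}\,e_{jk}\,e_{ik}^{-1}$ |
| $p\ge2$ | extension of abelian groups | $(de)_{i_0\dots i_{p+1}}=\prod_{k}\big(e_{i_0\dots\widehat{i_k}\dots i_{p+1}}\big)^{(-1)^k}$ |

The connecting map is $\delta_p[b]=[de]$. On paracompact Hausdorff spaces this standard construction is independent of the choices (see [Gr] for the nonabelian case). It commutes with pullback, since a lift pulls back to a lift. The map $\iota_2$ in the theorem is $\delta_2$ for $\tilde Z\to Z$.

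Local lifts of a map $\sigma$ to $B$ are local sections of $\sigma^*E$, and $de$ consists of their transition functions. Thus
$$\delta_0(\sigma)=\sigma^*[E]. \tag{2}$$

### Evaluation on spheres

Let $\mathbb S^n$ be the boundary of the simplex $[v_0,\dots,v_{n+1}]$. In barycentric coordinates,
$$\mathbb S^n=\Big\{(t_0,\dots,t_{n+1}) : t_i\ge0,\ \sum_i t_i=1,\ \text{some }t_i=0\Big\}.$$
Base it at $v_0$ and orient it by the cycle $\sum_j(-1)^j[v_0,\dots,\widehat{v_j},\dots,v_{n+1}]$.

For discrete $\Gamma$, Čech cochains on the cover by open stars $\Lambda_i=\{t_i>0\}$ are simplicial cochains, and they compute Čech cohomology [ES, Chapter IX]. The value of an $n$-cocycle $a$ on the fundamental cycle is
$$\langle[a],\mathbb S^n\rangle=\sum_{j=0}^{n+1}(-1)^j a_{0\dots\widehat{j}\dots n+1}. \tag{3}$$
As in [NWW, Definition 4.2], for $\xi\in\check H^n(X,\Gamma)$ and a based map $\sigma\colon\mathbb S^n\to X$ we put
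$$\alpha_n(\xi)[\sigma]=\langle\sigma^*\xi,\mathbb S^n\rangle .$$

## 3. The proof

### Cubes as cochains

Fix $n\ge2$ and put $\varepsilon=1/(n+3)$. On $\mathbb S^n$ define
$$U_i=\{t_i>\varepsilon\}\subset\Lambda_i,\qquad x_i=\min(1,t_i/\varepsilon)\qquad(0\le i\le n+1).$$
The $U_i$ cover the sphere, because some coordinate is at least $1/(n+2)$. Note that $x_i=1$ on $U_i$. For $0\le p\le n$ let
$$W_p=U_1\cap\dots\cap U_{p+1},\qquad y_p=(x_{p+2},\dots,x_{n+1})\colon W_p\to I^{n-p}.$$
For $p<n$ we have
$$
\begin{aligned}
y_p&=(1,y_{p+1}) &&\text{on } W_p\cap U_{p+2}=W_{p+1},\\
y_p&\in J_{n-p} &&\text{on } W_p\cap U_j,\ \text{ if } j=0 \text{ or } j>p+2.
\end{aligned}\tag{4}
$$
The first line and the case $j>p+2$ hold because $x_i=1$ on $U_i$. For $j=0$, the coordinates $t_0,\dots,t_{p+1}$ are all positive. One of the remaining coordinates must vanish, so a coordinate of $y_p$ is $0$.

For a map $f$ from $I^{n-p}$ to a based space, define a $p$-cochain $c(f)$ on the cover $(U_i)$ by
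$$c(f)_{1,2,\dots,p+1}=f\circ y_p,\qquad\text{all other components equal to }*.$$
If $f$ sends $\partial I^{n-p}$ to $*$, then $c(f)$ is a cocycle. Indeed, by (4) its components restrict to $*$ on every $(p+2)$-fold intersection. For $p=n$ the only such intersection is empty.

The two extreme degrees have a direct meaning.

**Degree $0$.** *For $f\colon(I^n,\partial I^n)\to(X,*)$, the map $c(f)\colon\mathbb S^n\to X$ represents $[f]$.*

To see this, let $Q=\{t_0=0;\ t_2,\dots,t_{n+1}\le\varepsilon\}\subset U_1$. This cube lies in the positively oriented face $[v_1,\dots,v_{n+1}]$, and $y_0\colon Q\to I^n$ is an orientation-preserving homeomorphism. If a point of $U_1$ is mapped by $y_0$ to the interior of $I^n$, then $t_1,\dots,t_{n+1}>0$, so $t_0=0$ and the point lies in $Q$. Thus $c(f)$ is a copy of $f$ on $Q$ and equals $*$ elsewhere.

**Degree $n$.** *For $\gamma\in\Gamma$, viewed as a map $I^0\to\Gamma$, we have $\langle[c(\gamma)],\mathbb S^n\rangle=\gamma$.*

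This follows from (3), since $c(\gamma)$ is the restriction of the cocycle on $(\Lambda_i)$ with $a_{1\dots n+1}=\gamma$ and all other components zero.

### The lemma

**Lemma.** *Let $0\le p<n$, and let $E\to B$ be a principal $A$-bundle that is admissible in degree $p$. For every $f\colon(I^{n-p},\partial I^{n-p})\to(B,*)$ there is a map $f'\colon(I^{n-p-1},\partial I^{n-p-1})\to(A,1)$ such that*
$$\delta_p[c(f)]=[c(f')]\qquad\text{and}\qquad[f']=(-1)^{p+1}\,\partial^E_{n-p}[f].$$

*Proof.* Take $F$ and $g$ as in (1), and put $f'=g^{(-1)^{p+1}}$. The second equation then holds by definition. The cochain $c(F)$ lifts $c(f)$, so it suffices to show that
$$d\,c(F)=c(f').$$

A component of $d\,c(F)$ can be nontrivial only if its indices are $1,\dots,p+1$ and one further index $j$. If $j\ne p+2$, then $F\circ y_p=*$ on that intersection by (4) and (1), so the component is trivial.

If $j=p+2$, then (4) and (1) give
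$$F\circ y_p=F(1,y_{p+1})=*\cdot g(y_{p+1}).$$
This is the term obtained by omitting the last index of $(1,\dots,p+2)$. In each row of the table it contributes with exponent $(-1)^{p+1}$. (For $p=0$, we have $e_1=*\cdot g(y_1)$ and $e_2=*$, so $(de)_{12}=g(y_1)^{-1}$.) The component is therefore $f'\circ y_{p+1}$, as required. ∎

### Proof of the theorem

Take $n=3$ for (a) and $n=2$ for (b). Let $u=[f_0]\in\pi_n(X)$, and represent $u$ by $\sigma=c(f_0)\colon\mathbb S^n\to X$.

Apply the lemma to $P\to X$ with $p=0$. By (2), we get $f_1$ with
$$\sigma^*[P]=[c(f_1)],\qquad[f_1]=-\,\partial_n^Pu .$$
Apply it to $\hat K\to K$ with $p=1$. We get $f_2$ with
$$\sigma^*\delta_1[P]=[c(f_2)],\qquad[f_2]=-\,\partial_{n-1}^{\hat K}\partial_n^Pu .$$

In case (b), $f_2$ is an element of the discrete group $Z$. Evaluating on $\mathbb S^2$ gives
$$\alpha_2(\delta_1[P])(u)=f_2=-\,\partial_1^{\hat K}\partial_2^Pu .$$

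In case (a), apply the lemma once more, to $\tilde Z\to Z$ with $p=2$. We get $f_3\in\Gamma$ with $\sigma^*\iota_2\delta_1[P]=[c(f_3)]$ and $f_3=-\partial_1^{\tilde Z}[f_2]$. Evaluating on $\mathbb S^3$ gives
$$\alpha_3(\iota_2\delta_1[P])(u)=f_3=\partial_1^{\tilde Z}\partial_2^{\hat K}\partial_3^Pu .\qquad ∎$$

## 4. All degrees

The two signs in the theorem are instances of one formula.

**Corollary.** *Let $n\ge2$, and let $P$ be a principal $A_1$-bundle over a paracompact Hausdorff space $X$. For $1\le p\le n-1$ let $A_{p+1}\to E_p\to A_p$ be an extension of topological groups. Assume that the first extension is central, that $E_p$ is abelian for $p\ge2$, and that $A_n$ is discrete. Then*
$$\alpha_n(\delta_{n-1}\cdots\delta_1[P])=(-1)^{n(n+1)/2}\;\partial_1^{E_{n-1}}\circ\dots\circ\partial_{n-1}^{E_1}\circ\partial_n^P .$$

*Proof.* As above, start from $\sigma=c(f_0)$, apply the lemma for $p=0,\dots,n-1$, and evaluate the resulting cocycle $c(f_n)$ on $\mathbb S^n$. The product of the signs is $(-1)^{1+2+\dots+n}$. ∎

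## References

[CCM] A. L. Carey, D. Crowley and M. K. Murray, *Principal bundles and the Dixmier Douady class*, Comm. Math. Phys. 193 (1998), 171–196. arXiv:hep-th/9702147.

[ES] S. Eilenberg and N. Steenrod, *Foundations of Algebraic Topology*, Princeton University Press, 1952.

[Gr] A. Grothendieck, *A General Theory of Fibre Spaces with Structure Sheaf*, University of Kansas, 1955; second edition 1958.

[Hae] A. Haefliger, *Sur l'extension du groupe structural d'un espace fibré*, C. R. Acad. Sci. Paris 243 (1956), 558–560.

[Hat] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[NSS] T. Nikolaus, U. Schreiber and D. Stevenson, *Principal ∞-bundles: general theory*, J. Homotopy Relat. Struct. 10 (2015), 749–801. arXiv:1207.0248.

[NWW] K.-H. Neeb, F. Wagemann and C. Wockel, *Making lifting obstructions explicit*, Proc. London Math. Soc. (3) 106 (2013), 589–620. arXiv:1108.5853.
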